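\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{propC}{Proposition C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pv}{\underline{p}}
\newcommand{\ts}{\mathsf{s}}
\newcommand{\ta}{\mathsf{a}}
\newcommand{\tb}{\mathsf{b}}
\newcommand{\tc}{\mathsf{c}}
\newcommand{\tf}{\mathsf{f}}
\newcommand{\tx}{\mathsf{x}}
\newcommand{\tr}{\mathsf{r}}

\begin{document}
\title[Regularity of the dimension]{On the regularity of the dimension of self-affine measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hausdorff dimension of a self-affine measure as a function of the data that define it. We give a self-similar IFS on the line, and a strongly separated diagonal IFS on the plane, for which the dimension is a $C^\infty$ but nowhere analytic function of the probabilities. The same behaviour occurs for the entropy of a random walk on a free group. In the positive direction, we prove that the dimension of self-affine measures on $\R^d$ is lower semi-continuous jointly in the matrices, translations and probabilities.
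\end{abstract}

\maketitle

\section{Introduction and Statements}

Formulae for the dimension of self-similar and self-affine measures are now known in great generality, but they do not always show how the dimension responds to a change of the parameters. Building on Hochman~\cite{H}, OpenAI~\cite{O} and Kittle and Kogler~\cite{KK} proved that a self-similar measure on the line has dimension $\min\{1,h/\chi\}$, where $h$ is the random walk entropy and $\chi$ is the Lyapunov exponent. Without exact overlaps, $h$ is the entropy of the probability vector, so the dimension is piecewise analytic in the probabilities. With exact overlaps, $h$ is only defined as a limit. For Pisot contraction ratios this limit was studied by Alexander and Zagier~\cite{AZ} and by Lalley~\cite{La}.

Piecewise analyticity also holds for the diagonal systems treated by B\'ar\'any, Rams and Simon~\cite{BRS}; see Rapaport~\cite{R} for recent progress on diagonal systems. It holds for the strongly irreducible planar systems of B\'ar\'any, Hochman and Rapaport~\cite{BHR} as well, by the theorem of Peres~\cite{P} on Lyapunov exponents.

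There are parallel results on entropy. Ledrappier~\cite{Le} for free groups, and Gou\"ezel~\cite{G} for all non-elementary hyperbolic groups, proved that the entropy of a finitely supported random walk is analytic in the probabilities, provided that the support generates the group as a semigroup. Han and Marcus~\cite{HM} proved analyticity for hidden Markov chains under a positivity assumption, and showed that it can fail at special parameter values without it.

As a function of the maps, the dimension is discontinuous, because of exact overlaps. Feng~\cite{Fe} showed that it is lower semi-continuous in the translations, the matrices and the probabilities being fixed.

These results leave two questions open. Is the dimension always piecewise analytic in the probabilities? Does lower semi-continuity survive when the matrices vary too? Our aim is to answer both. We do not know of a place where they are posed in print in this form.

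Let
\begin{equation}\label{eIFS}
\Phi=\left\{S_i(x)=A_ix+t_i\right\}_{i=1}^m
\end{equation}
be an iterated function system (IFS) on $\R^d$, where the $A_i$ are invertible and $\|A_i\|<1$. Write $\mathcal{P}_m$ for the open simplex of probability vectors $\pv=(p_1,\dots,p_m)$ with positive entries, and put $H(\pv)=-\sum_ip_i\log p_i$. The self-affine measure $\mu_{\Phi,\pv}$ is the unique Borel probability measure satisfying $\mu=\sum_ip_i\,\mu\circ S_i^{-1}$. A function is called \emph{nowhere analytic} if it is not real analytic on any non-empty open subset of its domain.

\begin{theoremA}
Let $\Phi$ be the self-similar IFS
\begin{equation}\label{eexample}
\left\{x\mapsto\frac{x+\delta}{14}:\ \delta\in\{0,1,3,6,9,12,18,21,24,26\}\right\}.
\end{equation}
Then $\dim_H\mu_{\Phi,\pv}<1$ for every $\pv\in\mathcal{P}_{10}$, and the function $\pv\mapsto\dim_H\mu_{\Phi,\pv}$ is $C^\infty$ and nowhere analytic on $\mathcal{P}_{10}$.
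\end{theoremA}

The exact overlaps of \eqref{eexample} come in pairs of arbitrarily long words. For every $\pv$ there are long pairs whose two words are about equally likely, and each of these creates a complex singularity close to $\pv$. This is the mechanism of the Griffiths singularities~\cite{Gr} in disordered spin systems. The main point of the proof is that the singularities do not cancel.

Separation does not restore analyticity in higher dimensions. Recall that $\Phi$ satisfies the strong separation condition (SSC) if the images of its attractor under the maps $S_i$ are pairwise disjoint.

\begin{theoremB}
There is an IFS $\widehat\Phi$ on the plane, consisting of ten maps with rational coefficients and a common diagonal linear part, which satisfies the SSC and for which $\pv\mapsto\dim_H\mu_{\widehat\Phi,\pv}$ is $C^\infty$ and nowhere analytic on $\mathcal{P}_{10}$.
\end{theoremB}

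The same example shows that the hypothesis on the support in \cite{Le,G} cannot be weakened to generation as a group. For elements $g_1,\dots,g_m$ of a group, the entropy of the associated random walk is $h_{RW}(\pv)=\lim_n\frac1nH(g_{\omega_1}\cdots g_{\omega_n})$. Here the $\omega_j$ are independent with law $\pv$, and $H$ is the Shannon entropy.

\begin{propC}
\begin{enumerate}
\item The free group of rank six has a generating set of ten elements for which $h_{RW}$ is $C^\infty$ and nowhere analytic on $\mathcal{P}_{10}$.
\item There are ten matrices in $SL_2(\Z)$ for which the top Lyapunov exponent is analytic on $\mathcal{P}_{10}$, while the dimension of the Furstenberg measure is $C^\infty$ and nowhere analytic.
\end{enumerate}
\end{propC}

\begin{remark}
Our method does not treat walks whose support generates a non-hyperbolic group as a semigroup. Nor does it decide whether the dimension of a self-similar measure on the line is always differentiable in $\pv$ where it is less than one.
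\end{remark}

We turn to the second question. Let $0<\chi_1\leq\dots\leq\chi_d$ be the negatives of the Lyapunov exponents of the matrices $A_i$, chosen with probabilities $p_i$. Let $k\leq d-1$ be maximal with $\chi_1+\dots+\chi_k\leq H(\pv)$. The Lyapunov dimension is
\[
D(\Phi,\pv)=\min\left\{d,\ k+\frac{H(\pv)-\chi_1-\dots-\chi_k}{\chi_{k+1}}\right\}.
\]

\begin{theoremD}
For all $d$ and $m$, the function $(A_1,\dots,A_m,t_1,\dots,t_m,\pv)\mapsto\dim_H\mu_{\Phi,\pv}$ is lower semi-continuous on the space of all systems \eqref{eIFS} with $\pv\in\mathcal{P}_m$. It is continuous at every point where it equals $D(\Phi,\pv)$. In the region $\max_i\|A_i\|<1/2$ it has no other points of continuity.
\end{theoremD}

No irreducibility, domination or separation is assumed here. The theorem combines Feng's dimension formula with the continuity of Lyapunov exponents, proved by Bocker-Neto and Viana~\cite{BV} for $d=2$ and by Avila, Eskin and Viana~\cite{AEV} in general.

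\section{Preliminaries}\label{spre}

We begin with Feng's form of the Ledrappier--Young formula. For self-similar and diagonal systems it goes back to Feng and Hu~\cite{FH}. Let $(\omega_n)_{n\in\Z}$ be independent with law $\pv$, and let
\[
X=\lim_{n\to\infty}S_{\omega_0}\circ\cdots\circ S_{\omega_n}(0),
\]
so that $X$ has law $\mu_{\Phi,\pv}$. For a linear subspace $W\subseteq\R^d$ with orthogonal projection $P_W$, define the conditional entropy
\[
F(W)=H(\omega_0\mid P_WX)\in[0,\log m].
\]
Put $\chi_{d+1}=\infty$, and call $k\in\{1,\dots,d\}$ a \emph{gap} if $\chi_k<\chi_{k+1}$. For a gap $k$, Oseledets' theorem shows that
\[
V_k=\left\{v\in\R^d:\limsup_{n\to\infty}\tfrac1n\log\|A_{\omega_{-n}}\cdots A_{\omega_{-1}}v\|<-\chi_k\right\}
\]
is almost surely a subspace of codimension $k$. Denote by $\eta_k$ the law of $V_k^\perp$ on the Grassmannian of $k$-planes.

\begin{theorem}\cite{Fe}\label{tFeng}
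The measure $\mu_{\Phi,\pv}$ is exact dimensional, and
\[
\dim_H\mu_{\Phi,\pv}=\frac{H(\pv)}{\chi_1}-\sum_{k\text{ a gap}}\left(\frac1{\chi_k}-\frac1{\chi_{k+1}}\right)\int F(W)\,d\eta_k(W).
\]
\end{theorem}

This is the formula of \cite{Fe} after summation by parts. The entropies there are conditioned on $(\omega_n)_{n<0}$ as well. They take the above form because this sequence is independent of $(\omega_0,X)$.

\begin{theorem}\cite{AEV}\label{tAEV}
The exponents $\chi_1,\dots,\chi_d$ are continuous functions of $(A_1,\dots,A_m,\pv)\in GL_d(\R)^m\times\mathcal{P}_m$.
\end{theorem}

\begin{theorem}\cite{JPS}\label{tJPS}
We always have $\dim_H\mu_{\Phi,\pv}\leq D(\Phi,\pv)$. If $\max_i\|A_i\|<1/2$, then equality holds for Lebesgue almost every $(t_1,\dots,t_m)$.
\end{theorem}

The next statement collects the cases of the theorems of Peres and of Hochman and Solomyak that we need.

\begin{theorem}\cite{P,HS}\label{tFurst}
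Suppose that $g_1,\dots,g_m\in SL_2(\Z)$ generate a non-abelian free group, and let $\lambda(\pv)>0$ be the top Lyapunov exponent. Then $\lambda$ is real analytic on $\mathcal{P}_m$, and the Furstenberg measure has dimension $\min\{1,h_{RW}(\pv)/(2\lambda(\pv))\}$.
\end{theorem}

To rule out cancellation of singularities we use a special case of the Bernstein--Siciak theorem on separately analytic functions~\cite{Si}. We include the short proof.

\begin{lemma}\label{lcross}
Let $c_n:\R\to\R$ be continuous with $|c_n|\leq C2^{-n}$. Suppose that $f(z,\tau)=\sum_{n\geq0}c_n(\tau)z^n$ is real analytic near $(z,\tau)=(1,0)$. Then there is a disc $B\subset\C$ centred at $0$ such that, for every $n$, the restriction of $c_n$ to $B\cap\R$ extends holomorphically to $B$.
\end{lemma}

\begin{proof}
Choose $0<r<1/4$ such that $f$ extends holomorphically to a neighbourhood of $\{|z-1|\leq r\}\times\{|\tau|\leq2r\}$. For real $\tau$ the extension agrees with the power series, by the identity theorem. Put
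\[
b_l(z)=\frac1\pi\int_0^\pi f(z,r\cos\theta)\cos(l\theta)\,d\theta,\qquad l\geq0.
\]
These functions are holomorphic for $|z|<2$ and uniformly bounded for $|z|\leq3/2$.

If $|z-1|\leq r$, then $\theta\mapsto f(z,r\cos\theta)$ is holomorphic and uniformly bounded for $|\operatorname{Im}\theta|\leq1$, since $\cosh1<2$. Hence $|b_l(z)|\leq C'e^{-l}$ on this disc. Apply the two constants theorem in the domain $\{|z|<3/2,\ |z-1|>r\}$. It gives $\kappa>0$ such that $|b_l(z)|\leq C''e^{-\kappa l}$ on the circle $|z|=1/2$. By Cauchy's inequality,
\[
\left|\frac1\pi\int_0^\pi c_n(r\cos\theta)\cos(l\theta)\,d\theta\right|\leq C''2^ne^{-\kappa l}\qquad\text{for all }n,l.
\]
So the Chebyshev series of $c_n$ on $[-r,r]$ converges locally uniformly in the ellipse $\{r\cos\theta:|\operatorname{Im}\theta|<\kappa\}$. This ellipse does not depend on $n$.
\end{proof}

\section{Proof of Theorem A}\label{sA}

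We label the ten maps by letters $\tx_\pm$. Each letter has a \emph{type} $\tx\in\{\ts,\ta,\tb,\tc,\tf\}$ and a \emph{sign}. The digits $\delta$ are assigned as follows.
\[
\begin{array}{c|ccccc}
\text{type}&\ts&\ta&\tb&\tc&\tf\\\hline
\text{sign }-&0&3&6&9&12\\
\text{sign }+&1&18&21&24&26
\end{array}
\]
We call $\ta,\tb,\tc$ the \emph{middle} types. For a word $w=w_1\cdots w_n$, the composition of the corresponding maps is $x\mapsto14^{-n}(x+N(w))$, where
\[
N(w)=\sum_{j=1}^n\delta(w_j)14^{n-j}.
\]

A \emph{link} is a word with alternating signs whose first letter has type $\ts$, whose last letter has type $\tf$, and whose other letters, if any, have middle types. Reversing all signs of a link $u$ gives another link $\overline u$, the \emph{flip} of $u$. Two different occurrences of links in a word cannot overlap. Flipping one of them changes neither the types of the letters nor the positions at which links occur.

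\begin{lemma}\label{lrel}
Two words $w,w'$ of length $n$ satisfy $N(w)=N(w')$ if and only if $w'$ is obtained from $w$ by flipping some of its links.
\end{lemma}

\begin{proof}
Put $\Delta_j=\delta(w_j)-\delta(w'_j)$, and define the carries by $\gamma_n=0$ and $14\gamma_{j-1}=\Delta_j+\gamma_j$. Then $N(w)=N(w')$ if and only if $\gamma_0=0$. Assume that this holds. Then all the $\gamma_j$ are integers. We show by downward induction that they lie in $\{-1,0,1\}$.

Suppose that $\gamma_j\in\{-1,0,1\}$. Modulo $14$, the digits of the five types lie in $\{0,1\}$, $\{3,4\}$, $\{6,7\}$, $\{9,10\}$ and $\{12\}$. These sets are at mutual distance at least $2$ in $\Z/14\Z$. Since $\Delta_j\equiv-\gamma_j$, the letters $w_j$ and $w'_j$ have the same type. Let $\sigma=\pm1$ be the sign of $w_j$. There are only four possibilities.
\begin{enumerate}
\item The letters are equal, and $\gamma_j=\gamma_{j-1}=0$.
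\item They differ and have type $\tf$. Then $\Delta_j=14\sigma$, $\gamma_j=0$ and $\gamma_{j-1}=\sigma$.
\item They differ and have a middle type. Then $\Delta_j=15\sigma$, $\gamma_j=-\sigma$ and $\gamma_{j-1}=\sigma$.
\item They differ and have type $\ts$. Then $\Delta_j=\sigma$, $\gamma_j=-\sigma$ and $\gamma_{j-1}=0$.
\end{enumerate}
This completes the induction.

Read from the right, a non-zero carry is created by case (2), passed on by case (3) and removed by case (4), and the signs of $w$ alternate along the way. As $\gamma_0=0$, every carry is removed. So the positions where the two words differ form a union of links, and each of these is flipped. Conversely, if $w'$ arises by flipping links, then the carries follow (1)--(4) and $\gamma_0=0$.
\end{proof}

We use the coordinates $g_\tx>0$ and $\xi_\tx\in\R$ defined by $p_{\tx_\pm}=g_\tx e^{\pm\xi_\tx}$. Let $\mathcal L$ be the set of links that begin with $\ts_+$. Such a link is determined by its sequence of middle types. For $u\in\mathcal L$ let $n_\tx$ be the number of its letters of type $\tx$, and let $k_\tx$ be the sum of their signs. Put
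\[
G_u=\prod_\tx g_\tx^{n_\tx},\qquad L_u(\xi)=\sum_\tx k_\tx\xi_\tx .
\]
The words $u$ and $\overline u$ then have probabilities $p_u=G_ue^{L_u}$ and $p_{\overline u}=G_ue^{-L_u}$. Moreover,
\begin{equation}\label{esum}
\sum_{u\in\mathcal L,\ |u|=n+2}G_u=g_\ts g_\tf(g_\ta+g_\tb+g_\tc)^n .
\end{equation}
On $\mathcal P_{10}$ we have $g_\ta+g_\tb+g_\tc<1/2$, because $2g_\tx\leq p_{\tx_+}+p_{\tx_-}$.

Define
\[
\varphi(L)=2\cosh L\,\log(2\cosh L)-2L\sinh L .
\]
This function is even and holomorphic for $|\operatorname{Im}L|<\pi/2$. It is bounded for $|\operatorname{Im}L|\leq1$, since $\varphi(L)=2\cosh L\,\log(1+e^{-2L})+2Le^{-L}$ when $\operatorname{Re}L\geq0$. Differentiating twice gives
\begin{equation}\label{eode}
\varphi(L)-\varphi''(L)=\frac2{\cosh L}.
\end{equation}
On the open set $\mathcal U=\{(g,\xi):g_\ta+g_\tb+g_\tc<1\}$, which has dimension ten and contains $\mathcal P_{10}$, we define
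\[
\mathcal F=\sum_{u\in\mathcal L}G_u\,\varphi(L_u).
\]

\begin{lemma}\label{lformula}
Let $\pv\in\mathcal P_{10}$, and let $w$ be a word of $n$ independent letters with law $\pv$. Then
\[
\lim_{n\to\infty}\frac1nH(N(w))=H(\pv)-\mathcal F(\pv)\quad\text{and}\quad\dim_H\mu_{\Phi,\pv}=\frac{H(\pv)-\mathcal F(\pv)}{\log14}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lrel}, the number $N(w)$ determines $w$ up to flipping its links. Given $N(w)$, the choices at different links are independent, and $u$ is chosen rather than $\overline u$ with probability $p_u/(p_u+p_{\overline u})$. A link $u$ occurs at each of $(n-|u|+1)_+$ positions with probability $p_u$. Furthermore,
\[
p_u\log\frac{p_u+p_{\overline u}}{p_u}+p_{\overline u}\log\frac{p_u+p_{\overline u}}{p_{\overline u}}=G_u\varphi(L_u).
\]
Therefore
\[
nH(\pv)-H(N(w))=H(w\mid N(w))=\sum_{u\in\mathcal L}(n-|u|+1)_+\,G_u\varphi(L_u).
\]
Dividing by $n$ and using dominated convergence proves the first claim.

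For the second, $X$ has the law of $14^{-n}(N(w)+X')$, where $X'\in[0,2]$. Hence the entropy of $\mu_{\Phi,\pv}$ with respect to the grid of mesh $14^{-n}$ is $H(N(w))+O(1)$. The measure is exact dimensional, so its entropy dimension equals its Hausdorff dimension~\cite{Y}.
\end{proof}

\begin{lemma}\label{lsmooth}
The function $\mathcal F$ is $C^\infty$ on $\mathcal U$, and its series may be differentiated term by term.
\end{lemma}

\begin{proof}
We work in the coordinates $(\log g_\tx,\xi_\tx)$. On the complex polydisc of radius $1/|u|$ about a real point, $|G_u|$ is at most $e$ times its value at the centre, and $|\operatorname{Im}L_u|\leq1$. By Cauchy's inequalities, each derivative of $G_u\varphi(L_u)$ of order $l$ is bounded by $C\,l!\,|u|^lG_u$. By \eqref{esum}, these bounds are summable over $\mathcal L$, locally uniformly on $\mathcal U$.
\end{proof}

\begin{lemma}\label{lnowhere}
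The restriction of $\mathcal F$ to $\mathcal P_{10}$ is nowhere analytic.
\end{lemma}

\begin{proof}
Suppose that it is analytic near a point with coordinates $(g,\xi)$. The equation $\sum_\tx2g_\tx\cosh\xi_\tx=1$ of the simplex expresses $g_\ts$ as an analytic function of the other nine coordinates. Also, $\mathcal F$ is linear in $g_\ts$, since $n_\ts=1$ for every link. It follows that $\mathcal F$ is analytic in a full neighbourhood of $(g,\xi)$ in $\mathcal U$. Every $u\in\mathcal L$ has $k_\ts=1$, so by \eqref{eode} and Lemma~\ref{lsmooth} the function
\[
\mathcal E=\mathcal F-\frac{\partial^2\mathcal F}{\partial\xi_\ts^2}=\sum_{u\in\mathcal L}\frac{2G_u}{\cosh L_u}
\]
is analytic there too.

Put $\alpha=\xi_\ta-\xi_\tc$ and $\beta=\xi_\tb-\xi_\tc$. We choose a direction $v=(v_\tx)$ as follows. Let $v_\ts=\sqrt3$ and $v_\tc=v_\tf=0$. Let $(v_\ta,v_\tb)$ be $(1,\sqrt2)$ or $(\sqrt2,1)$, chosen so that $\beta v_\ta-\alpha v_\tb\neq0$ unless $\alpha=\beta=0$.

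Now multiply $g_\ta,g_\tb,g_\tc$ by $z$ and replace $\xi$ by $\xi+\tau v$. This turns $\mathcal E$ into $\sum_nc_n(\tau)z^n$, where
\[
c_n(\tau)=\sum_{u\in\mathcal L,\ |u|=n+2}\frac{2G_u}{\cosh(L_u(\xi)+\tau L_u(v))}.
\]
By \eqref{esum} we have $|c_n|\leq C2^{-n}$ on $\R$, so Lemma~\ref{lcross} applies. Each $c_n$ is meromorphic on $\C$. Hence there is a disc $B$ about $0$ in which none of the $c_n$ has a pole. We shall contradict this.

Let $n$ be even. A link $u\in\mathcal L$ with $n$ middle letters ends with $\tf_-$ and satisfies $k_\ta+k_\tb+k_\tc=0$. Thus $L_u(\xi)$ and $L_u(v)$ depend only on $k=(k_\ta,k_\tb)$, and they equal
\[
\ell_k=\xi_\ts-\xi_\tf+k_\ta\alpha+k_\tb\beta,\qquad\rho_k=\sqrt3+k_\ta v_\ta+k_\tb v_\tb\neq0,
\]
respectively. Every $k\in\Z^2$ occurs for some even $n$. Indeed, group the middle letters in consecutive pairs, whose signs are $-,+$. A pair of types $\tc\ta$ adds $1$ to $k_\ta$, a pair $\ta\tc$ subtracts $1$, and the same holds with $\tb$ in place of $\ta$.

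Fix $k$ and such an $n$. The terms of $c_n$ belonging to $k$ add up to a positive multiple of $1/\cosh(\ell_k+\tau\rho_k)$, which has a pole at
\[
\tau_k=\frac{i\pi/2-\ell_k}{\rho_k}.
\]
Suppose that a term belonging to $k'$ also has a pole at $\tau_k$. Comparing imaginary parts gives $\rho_{k'}=q\rho_k$ for an odd integer $q$. Since $1,\sqrt2,\sqrt3$ are linearly independent over $\mathbb Q$, this forces $q=1$ and $k'=k$. So $\tau_k$ is a pole of $c_n$.

It remains to find $k$ with $\tau_k\in B$. If $(\alpha,\beta)\neq(0,0)$, let $k$ be an integer point nearest to $R(\beta,-\alpha)$. If $\alpha=\beta=0$, let $k=(\lfloor R\rfloor,0)$. As $R\to\infty$, the number $\ell_k$ stays bounded, while $|\rho_k|\to\infty$ by the choice of $v$. Hence $\tau_k\to0$, which is the required contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
Lemma~\ref{lformula} gives $\dim_H\mu_{\Phi,\pv}\leq\log10/\log14<1$. Since $H(\pv)$ is analytic on $\mathcal P_{10}$, the other claims follow from Lemmas~\ref{lformula}, \ref{lsmooth} and~\ref{lnowhere}.
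\end{proof}

\section{Proof of Theorem B}

We separate the maps by adding a more strongly contracted coordinate, a device also used in \cite{BRS}. Let $\delta_0,\dots,\delta_9$ be the digits in \eqref{eexample}, and put
\[
\widehat\Phi=\left\{(x,y)\mapsto\left(\frac{x+\delta_j}{14},\frac{y+2j}{20}\right)\right\}_{j=0}^9 .
\]

\begin{proof}[Proof of Theorem B]
These maps send $[0,2]\times[0,1]$ to pairwise disjoint subsets of itself, so the SSC holds. In particular $X$ determines $\omega_0$, that is, $F(\R^2)=0$. We have $\chi_1=\log14$ and $\chi_2=\log20$, and $\eta_1$ is the point mass at the $x$-axis $W$.

The first coordinate of $X$ is the random point associated with \eqref{eexample}. Theorem~\ref{tFeng}, applied to that system, gives $\dim_H\mu_{\Phi,\pv}=(H(\pv)-F(W))/\log14$. By Lemma~\ref{lformula} we conclude that $F(W)=\mathcal F(\pv)$. Applying Theorem~\ref{tFeng} to $\widehat\Phi$, we get
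\[
\dim_H\mu_{\widehat\Phi,\pv}=\frac{H(\pv)}{\log14}-\left(\frac1{\log14}-\frac1{\log20}\right)\mathcal F(\pv).
\]
Lemmas~\ref{lsmooth} and~\ref{lnowhere} finish the proof.
\end{proof}

\section{Proof of Theorem D}

We write $\theta=(A_1,\dots,A_m,t_1,\dots,t_m,\pv)$ for the parameter and indicate the dependence on it where necessary.

\begin{lemma}\label{lusc}
The function $(\theta,W)\mapsto F_\theta(W)$ is upper semi-continuous.
\end{lemma}

\begin{proof}
The joint law of $(\omega_0,P_WX)$ depends weakly continuously on $(\theta,W)$, and its support is locally uniformly bounded. We have
\[
F_\theta(W)=\inf_q\mathbb E\left[-\log q_{\omega_0}(P_WX)\right],
\]
where $q$ runs over the continuous maps $\R^d\to\mathcal P_m$. Indeed, each expectation is at least $F_\theta(W)$ by Gibbs' inequality. The reverse inequality follows by mixing the conditional law of $\omega_0$ with a small multiple of the uniform law and applying Lusin's theorem. So $F_\theta(W)$ is an infimum of continuous functions of $(\theta,W)$.
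\end{proof}

We call a probability measure $\eta$ on the Grassmannian of $k$-planes \emph{stationary} if $\eta=\sum_ip_i(A_i^T)_*\eta$. Let $J(A,W)$ be the factor by which $A$ multiplies $k$-dimensional volume on $W$. The next lemma is a standard consequence of Oseledets' theorem.

\begin{lemma}\label{lunique}
If $k$ is a gap, then $\eta_k$ is the only stationary measure $\eta$ with
\begin{equation}\label{eextremal}
\sum_{i=1}^mp_i\int\log J(A_i^T,W)\,d\eta(W)=-(\chi_1+\dots+\chi_k).
\end{equation}
\end{lemma}

\begin{proof}
Let $V_k'$ be defined in the same way as $V_k$, but from the sequence $(\omega_{-2},\omega_{-3},\dots)$. Then $A_{\omega_{-1}}V_k=V'_k$, and so $V_k^\perp=A_{\omega_{-1}}^T(V_k')^\perp$. Since $V'_k$ is independent of $\omega_{-1}$, the measure $\eta_k$ is stationary. Moreover, $J(A^T_{\omega_{-1}},(V'_k)^\perp)$ is the Jacobian of the induced map $\R^d/V_k\to\R^d/V_k'$. The cocycle on these quotients has exponents $-\chi_1,\dots,-\chi_k$. This proves \eqref{eextremal} for $\eta_k$.

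Now let $\eta$ be any stationary measure satisfying \eqref{eextremal}. There is a two-sided stationary sequence $(\omega_n,U_n)$ in which the $\omega_n$ are independent with law $\pv$, each $U_n$ has law $\eta$ and is independent of $\omega_n$, and $U_{n+1}=A^T_{\omega_n}U_n$. By Birkhoff's theorem, the forward and backward averages of $\log J(A^T_{\omega_n},U_n)$ converge almost surely to the same limit.

This limit is at most $-(\chi_1+\dots+\chi_k)$, which is the top exponent of the cocycle $\wedge^kA^T_{\omega_n}$. By \eqref{eextremal} it equals that number almost surely. So the line $\wedge^kU_0$ has the top exponent in both time directions. As $k$ is a gap, the top exponent is simple. The two-sided Oseledets theorem then shows that $\wedge^kU_0$ is the top Oseledets line, which is determined by $(\omega_n)$. Hence $\eta$ is unique.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $\theta_n\to\theta$. The entropy $H(\pv)$ and, by Theorem~\ref{tAEV}, all the exponents converge along this sequence. We examine the terms in Theorem~\ref{tFeng} one at a time.

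If $k$ is not a gap for $\theta$, then the coefficient $1/\chi_k-1/\chi_{k+1}$ tends to $0$. Since $0\leq F\leq\log m$, the $k$th term tends to $0$ whether or not it is present for $\theta_n$.

If $k$ is a gap for $\theta$, then it is a gap for $\theta_n$ when $n$ is large. Every weak limit point of the measures $\eta_k(\theta_n)$ is stationary for $\theta$. It also satisfies \eqref{eextremal}, by Theorem~\ref{tAEV} and the continuity of $J$. By Lemma~\ref{lunique}, $\eta_k(\theta_n)\to\eta_k(\theta)$. Applying Lemma~\ref{lusc} and the portmanteau theorem to the product of the point mass at $\theta_n$ with $\eta_k(\theta_n)$, we obtain
\[
\limsup_{n\to\infty}\int F_{\theta_n}\,d\eta_k(\theta_n)\leq\int F_\theta\,d\eta_k(\theta).
\]
These integrals enter Theorem~\ref{tFeng} with negative coefficients. Therefore $\liminf_n\dim_H\mu_{\theta_n}\geq\dim_H\mu_\theta$.

For the remaining claims we use the density argument of \cite[Section~1]{BRS}, which goes back to Simon and Solomyak~\cite{SS}. The function $D$ is continuous by Theorem~\ref{tAEV}, and it bounds the dimension from above by Theorem~\ref{tJPS}. Together with lower semi-continuity, this gives continuity wherever the two are equal. In the region $\max_i\|A_i\|<1/2$ they are equal on a dense set, again by Theorem~\ref{tJPS}. So they are equal at every point of continuity in that region.
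\end{proof}

\section{Proof of Proposition C}

It remains to realise the relations of Lemma~\ref{lrel} in a free group. Take the free group with basis $\ts,\ta,\tb,\tc,\tf,\tr$, and assign group elements to the ten letters by
\[
\tx_-\mapsto\tx\ \text{ for every type }\tx,\qquad
\ts_+\mapsto\ts\tr,\qquad\tf_+\mapsto\tr\tf,\qquad
\tx_+\mapsto\tr\tx\tr\ \text{ for the middle types}.
\]
These ten elements generate the group.

\begin{lemma}\label{lfree}
Two words $w,w'$ of length $n$ have the same product in the free group if and only if $w'$ is obtained from $w$ by flipping some of its links.
\end{lemma}

\begin{proof}
The products are positive words in the basis. So they are equal precisely when $w$ and $w'$ have the same sequence of types, and the $n+1$ powers of $\tr$ before, between and after these types agree. A plus sign contributes one factor $\tr$ on its right unless its type is $\tf$, and one on its left unless its type is $\ts$.

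Suppose that the products are equal and that $w_j\neq w'_j$. If the type of $w_j$ is not $\tf$, the discrepancy on its right must be cancelled by the next letter. Thus $j<n$, the letter $w_{j+1}$ is not of type $\ts$, it differs from $w'_{j+1}$, and its sign is opposite to that of $w_j$. The symmetric statement holds on the left if the type of $w_j$ is not $\ts$. Continuing in both directions, we find that $j$ lies in a link of $w$ which is flipped in $w'$.

Conversely, each of the powers of $\tr$ inside a link equals $\tr^1$, both before and after a flip. The link contributes nothing to the powers outside it. So flipping preserves the product.
\end{proof}

\begin{proof}[Proof of Proposition C]
By Lemmas~\ref{lrel} and~\ref{lfree}, the product of $w$ and the number $N(w)$ determine each other. Hence $h_{RW}=H-\mathcal F$ by Lemma~\ref{lformula}, and (1) follows from Lemmas~\ref{lsmooth} and~\ref{lnowhere}.

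For (2), consider the matrices $\left(\begin{smallmatrix}j+1&1\\j&1\end{smallmatrix}\right)$, $j=1,\dots,6$. They are hyperbolic, and their twelve fixed points on the projective line are distinct. By the ping-pong lemma, sufficiently high powers of them form a basis of a free subgroup of $SL_2(\Z)$. We may assume that all entries of these powers are at least $10$. Use them as $\ts,\ta,\tb,\tc,\tf,\tr$. Then $\lambda(\pv)\geq\log10\geq h_{RW}(\pv)$. By Theorem~\ref{tFurst}, the Furstenberg measure has dimension $h_{RW}/(2\lambda)$, where $\lambda$ is positive and analytic. So (2) follows from (1).
\end{proof}

\end{document}
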